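\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Dal}{\partial_t^\alpha}
\newcommand{\bDal}{\bar\partial_\tau^\alpha}
\newcommand{\It}{I_\tau^\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[]{Subdiffusion with moving domains and interfaces:\\
elliptic accuracy implies optimal convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze subdiffusion equations of order $\alpha\in(0,1)$ in which the domain and the
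discontinuities of the diffusion coefficient move. Apart from a resolvent bound, we assume only that
the elliptic solution operator is H\"older continuous in time, with an exponent $\mu\in(\alpha,1]$.
If a spatial discretization approximates this operator within $\eps\le c_0\tau^\alpha$ at each time
level, then backward Euler convolution quadrature with step $\tau$ has error $O(\tau^\mu+\eps)$ at
positive times, up to logarithms, for nonsmooth data and in any Banach space. The discretization
needs no stability property and may change arbitrarily between steps. The result covers moving
interfaces on unfitted meshes, remeshing, and changes of topology. Both the rate and the threshold
$\mu>\alpha$ are sharp. For $\mu<\alpha$, no method that samples the operator on the time grid
converges uniformly, even for self-adjoint problems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

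Let $\Omega(t)\subset\R^d$, $0\le t\le T$, be open sets contained in a fixed ball, and let
$\alpha\in(0,1)$. We study the problem
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
&\Dal u(x,t)-\nabla\cdot(a(x,t)\nabla u(x,t))=f(x,t), && x\in\Omega(t),\ t\in(0,T],\\
&u(x,t)=0, && x\notin\Omega(t),\ t\in(0,T],\\
&u(x,0)=u_0(x), && x\in\R^d .
\end{aligned}\right.
\end{equation}
The real matrix $a$ is symmetric, bounded and uniformly positive definite, and it may jump across
moving interfaces. The Caputo derivative is taken at a fixed point $x\in\R^d$:
\begin{equation}\label{eq:caputo}
\Dal u=\frac{\mathrm d}{\mathrm dt}I^{1-\alpha}(u-u_0),\qquad
I^\beta w(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}w(s)\dd s .
\end{equation}

For time-independent operators, error estimates with nonsmooth data follow from the Laplace
transform \cite{JLZ13,JLZ16,Karaa}. Mustapha \cite{Mustapha} treated the semidiscrete problem with a
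time-dependent coefficient by an energy method. Jin, Li and Zhou \cite{JLZ19} analyzed the fully
discrete problem by freezing the coefficient. For $u_0\in L^2(\Omega)$ they obtained the errors
$O(h^2t^{-\alpha})$ in space and $O(\tau t^{-1}\log(1+t/\tau))$ in time, on a fixed convex polyhedron
with a fixed quasi-uniform mesh, when $\partial_ta$, $\nabla a$ and $\nabla\partial_ta$ are bounded.
They reached second order in time for smoother coefficients in \cite{JLZ20}. Their argument rests on
the bound $\|(A(t)-A(s))v\|_{L^2}\le c|t-s|\,\|v\|_{H^2}$ for the elliptic operators $A(t)$, and on a
discrete version of it. This bound fails when a boundary or an interface moves, since the domain of
$A(t)$ then changes. A transformation to a fixed geometry does not restore the setting, because it
does not commute with the memory. Well-posedness of \eqref{eq:pde} on moving domains was studied by
Ascione, Patie and Toaldo \cite{APT} for a growing half-line, and by Nakajima \cite{Nakajima} for
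smooth domains and data of finite energy. We know of no error analysis.

We work with the elliptic solution operator $G(t)=A(t)^{-1}$, extended by zero outside $\Omega(t)$.
It depends Lipschitz continuously on $t$ in many situations where $A(t)$ has no regularity. There are
three main results. First, let $G$ be H\"older continuous with exponent $\mu\in(\alpha,1]$, and let
$G_h^n$ be \emph{any} bounded linear operators with $\|G_h^n-G(t_n)\|\le\eps\le c_0\tau^\alpha$.
Theorem \ref{thm:error} shows that the backward Euler (BE) convolution quadrature solution satisfies
\[
\|U^n-u(t_n)\|\le c\,(1+\log n)^2\big(\tau t_n^{-1}+(\tau^\mu+\eps)t_n^{-\alpha}\big)
\big(\|u_0\|+\|f\|_{C^\mu}\big)
\]
in any Banach space in which $G$ has the usual resolvent bound. Thus an elliptic error estimate is all
that has to be checked for the spatial method. Second, Theorem \ref{thm:fem} applies this to moving
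domains with remeshing, to moving interfaces on an unfitted mesh, and to colliding obstacles. The
bounds involve only the data, with $u_0\in L^2$. Third, Theorem \ref{thm:sharp} shows that the rate
$\tau^\mu+\eps$ cannot be improved and that the results fail for $\mu\le\alpha$. The best possible
order does not decrease gradually: it equals $\mu$ for $\mu>\alpha$ and drops to zero for
$\mu<\alpha$.

Several ingredients come from the theory of standard parabolic equations. Error analysis in terms of
solution operators goes back to \cite{BSTW,Sammon}. Conditions on $A(t)^{-1}$ were introduced by Kato
and Tanabe \cite{KT} and by Acquistapace and Terreni \cite{AT}, and they yield maximal regularity for
operator sums and Volterra equations \cite{LT,MP}. Our regularity result, Theorem \ref{thm:reg}, is of
this type, but allows operators $G(t)$ that are not injective. Its proof uses discrete forms of the two
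classical representations with a frozen operator. The restriction $\eps\le c_0\tau^\alpha$
corresponds to the condition $h^2\le c\tau$ of Eriksson and Johnson \cite{EJ} for changing meshes;
Dupont \cite{Dupont} showed that unrestricted remeshing can destroy convergence. For $\alpha<1$ our
restriction holds automatically for the balanced choice $\eps\approx\tau^\mu$ once $\tau$ is small.

Section \ref{sec:reg} contains the perturbation lemmas and the regularity theory, and Section
\ref{sec:error} the error estimates. Finite element methods are treated in Section \ref{sec:fem}, and
sharpness in Section \ref{sec:sharp}. The letter $c$ denotes positive constants that may change from
line to line and do not depend on $\tau$, $h$, $\eps$, $n$ or the data.

\section{Regularity theory}\label{sec:reg}

\subsection{Formulation by the elliptic solution operator}

Let $X$ be a complex Banach space. Both its norm and the operator norm are denoted by $\|\cdot\|$. For
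vector- or operator-valued functions on $[0,T]$ we write
\[
\|g\|_\mu=\sup_t\|g(t)\|+\sup_{s\ne t}|t-s|^{-\mu}\|g(t)-g(s)\|,
\]
so that $C^\mu$ with $\mu=1$ means Lipschitz continuity. Put
$\Sigma_\phi=\{z\neq0:|\arg z|\le\phi\}$. We assume that the bounded operators $G(t)$ on $X$ satisfy
\begin{align}
&\|(I+zG(t))^{-1}\|\le M\quad\text{for } z\in\Sigma_\phi,\ t\in[0,T],
&&\text{for some }\phi\in(\alpha\pi/2,\pi),\label{A1}\\
&\|G\|_\mu\le L &&\text{for some }\mu\in(\alpha,1].\label{A2}
\end{align}
Nonnegative self-adjoint operators on a Hilbert space satisfy \eqref{A1} with $\phi=\pi/2$ and $M=1$.
In Sections \ref{sec:reg} and \ref{sec:error}, the constants $c$ depend only on
$\alpha,\mu,\phi,M,L$ and $T$. The abstract form of \eqref{eq:pde} is
\begin{equation}\label{eq:abs}
u(t)=G(t)\big(f(t)-\Dal u(t)\big),\qquad 0<t\le T,
\end{equation}
and the data are required to satisfy
\[
\N:=\|u_0\|+\sup_t\|f(t)\|+\|Gf\|_\mu<\infty .
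\]
In particular $\N\le c(\|u_0\|+\|f\|_\mu)$, and no compatibility is imposed. A \emph{solution} is a
function $u=u_0+I^\alpha w$ satisfying \eqref{eq:abs}, where $w$ is strongly measurable and
$t^\alpha\|w(t)\|$ is bounded. Then $w=\Dal u$ in the sense of \eqref{eq:caputo}, and \eqref{eq:abs}
becomes
\begin{equation}\label{eq:volt}
I^\alpha w(t)+G(t)w(t)=g(t),\qquad g:=Gf-u_0,\qquad \|g\|_\mu\le\N .
\end{equation}

We shall construct $w$ by time stepping. Let $\tau=T/N$, $t_n=n\tau$, $G^n=G(t_n)$ and
$g^n=g(t_n)$. The BE convolution quadrature \cite{Lubich} for $I^\alpha$ is
\[
\It V^n=\tau^\alpha\sum_{j=1}^na_{n-j}V^j,\qquad \sum_{j\ge0}a_j\zeta^j=(1-\zeta)^{-\alpha}.
\]
We also set
\[
\kappa=\mu-\alpha\in(0,1),\qquad \ell_n=1+\log n,\qquad
\ell_n'=\begin{cases}1,&\mu<1,\\ \ell_n,&\mu=1.\end{cases}
\]
Note that $\tau^\mu\ell_n\le c\tau^\alpha$ for $n\le N$.

\subsection{Time stepping with a frozen operator}

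Let $\delta(\zeta)=(1-\zeta)/\tau$ and $r_n(z)=(z^{-\alpha}+G^n)^{-1}$. Define operators $R_j^n$,
$K_j^n$ and $Q_j^n$ by
\[
\sum_{j\ge0}R_j^n\zeta^j=r_n(\delta(\zeta)),\qquad
\sum_{j\ge0}K_j^n\zeta^j=\delta(\zeta)^{-\alpha}r_n(\delta(\zeta)),\qquad
Q_j^n=\sum_{i=0}^jR_i^n .
\]
For fixed $n$, the solution of $\It V^i+G^nV^i=\psi^i$, $i\ge1$, is
$V^i=\sum_{j\le i}R^n_{i-j}\psi^j$, and then $\It V^i=\sum_{j\le i}K^n_{i-j}\psi^j$.

\begin{lemma}\label{lem:kernel}
Under condition \eqref{A1}, with $c$ depending only on $\alpha$, $\phi$ and $M$,
\begin{align*}
&\|R_j^n\|\le c\tau t_{j+1}^{-1-\alpha},\qquad
\|R_{j+1}^n-R_j^n\|\le c\tau^2t_{j+1}^{-2-\alpha},\qquad
\|R_j^n-R_j^m\|\le c\tau t_{j+1}^{-1-2\alpha}\|G^n-G^m\|,\\
&\|Q_j^n\|\le ct_{j+1}^{-\alpha},\qquad \|Q_j^nG^n\|\le c,\qquad
\|Q_j^n-Q_j^m\|\le ct_{j+1}^{-2\alpha}\|G^n-G^m\|,\qquad
\|K_j^n\|\le \frac{c}{j+1}.
\end{align*}
\end{lemma}

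\begin{proof}
Fix $\theta\in(\pi/2,\pi)$ with $\alpha\theta\le\phi$. Let $F$ be analytic near $\Sigma_\theta$ with
$\|F(z)\|\le C|z|^\beta$ on $\Sigma_\theta$, for some real $\beta$. We recall the standard bound for
the Taylor coefficients $F_j$ of $F(\delta(\zeta))$. With $k=j+1$ and $y=1-\zeta$, Cauchy's formula
gives
\[
\|F_j\|\le C\tau^{-\beta}\int_\Gamma|y|^\beta|1-y|^{-k}|\mathrm dy|,
\]
where $\Gamma$ is the boundary of $\{y\in\Sigma_\theta:1/(2k)\le|y|\le3\}$. The factor $|1-y|^{-k}$ is
at most $2$ on the inner arc, at most $e^{-ck|y|}$ on the two segments, and at most $2^{-k}$ on the
outer arc. Hence $\|F_j\|\le cC\tau t_{j+1}^{-1-\beta}$. On $\Sigma_\theta$, condition \eqref{A1}
gives
\[
\|r_n(z)\|\le M|z|^\alpha,\qquad \|r_n(z)G^n\|\le1+M,\qquad
\|r_n(z)-r_m(z)\|\le M^2|z|^{2\alpha}\|G^n-G^m\| .
\]
The seven estimates follow by taking for $F$, in turn, $r_n$, $\tau zr_n$, $r_n-r_m$,
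$r_n/(\tau z)$, $r_nG^n/(\tau z)$, $(r_n-r_m)/(\tau z)$ and $z^{-\alpha}r_n$.
\end{proof}

We also need some elementary sums. For $1\le k<n$, $\sigma>0$, $\lambda\ge1$ and
$\gamma\in\{\alpha,1\}$,
\begin{align}
&\tau\sum_{j\le n-k}t_{n-j}^{-1-\sigma}t_j^{-\alpha}\le c_\sigma t_k^{-\sigma}t_n^{-\alpha},
\label{S1}\\
&\sum_{j\le n}(n-j+1)^{-1-\alpha}j^{-\gamma}\le cn^{-\gamma},\qquad
\sum_{j\le n}(n-j+1)^{-1}j^{-\gamma}\le c\ell_nn^{-\gamma},\label{S2}\\
&\tau\sum_{j<n}t_{n-j}^{\kappa-1}e^{-\lambda t_{n-j}}t_j^{-\alpha}
\le c\lambda^{-\kappa}t_n^{-\alpha},\label{S3}\\
&\tau\sum_{j<n}t_{n-j}^{\kappa-1}e^{-\lambda t_{n-j}}j^{-1}
\le c\lambda^{-\kappa}n^{-1}+c\tau^\mu\ell_n't_n^{-\alpha}.\label{S4}
\end{align}
Each follows by splitting the sum at $j=n/2$, and the constants in \eqref{S2} depend only on
$\alpha$. In \eqref{S3} and \eqref{S4} one uses
$\int_0^\infty s^{\kappa-1}e^{-\lambda s}\dd s=\Gamma(\kappa)\lambda^{-\kappa}$ and
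$t_n^\kappa e^{-\lambda t_n/2}\le c\lambda^{-\kappa}$. The terms of \eqref{S4} with $j\le n/2$ add up
to at most
$c\tau t_n^{\kappa-1}\ell_n=c\tau^\mu t_n^{-\alpha}n^{\mu-1}\ell_n\le c\tau^\mu\ell_n't_n^{-\alpha}$.

\subsection{Perturbation lemmas}

Conditions \eqref{A1}--\eqref{A2} are assumed in the rest of this section. The first lemma gives
regularity, uniformly in $\tau$, for the time-discrete problem
\begin{equation}\label{eq:disc}
\It W^n+G^nW^n=g^n,\qquad n=1,\dots,N.
\end{equation}
This problem is uniquely solvable because $\tau^\alpha+G^n$ is invertible.

\begin{lemma}\label{lem:dreg}
For $1\le m<n\le N$,
\[
\|W^m\|\le c\N t_m^{-\alpha},\qquad
\|W^n-W^m\|\le c\N\big(t_{n-m}t_m^{-1-\alpha}+t_{n-m}^\kappa t_m^{-\alpha}\big).
\]
The first bound also holds for $m=N$.
\end{lemma}

\begin{proof}
Let $\N=1$. For fixed $n$, write \eqref{eq:disc} as $\It W^j+G^nW^j=g^j+(G^n-G^j)W^j$. Then
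\begin{equation}\label{eq:rep}
W^n=Q^n_{n-1}g^n+\sum_{j<n}R^n_{n-j}\psi^{n,j},\qquad \psi^{n,j}=g^j-g^n+(G^n-G^j)W^j .
\end{equation}
Lemma \ref{lem:kernel} and \eqref{A2} give
\[
\|W^n\|\le ct_n^{-\alpha}+c\tau\sum_{j<n}t_{n-j}^{\kappa-1}\|W^j\| .
\]
By \eqref{S3}, the number $y=\max_nt_n^\alpha e^{-\lambda t_n}\|W^n\|$ satisfies
$y\le c+c\lambda^{-\kappa}y$. A large $\lambda$ yields the first bound. It follows that
\[
\|\psi^{n,j}\|\le ct_{n-j}^\mu t_j^{-\alpha},\qquad
\|\psi^{n,j}-\psi^{m,j}\|\le ct_k^\mu t_j^{-\alpha},\qquad k:=n-m .
\]
If $2k\ge m$, the second bound follows from the first. Let $2k<m$, and subtract the formulas
\eqref{eq:rep} for $n$ and $m$. The leading terms satisfy
\[
\|Q^n_{n-1}g^n-Q^m_{m-1}g^m\|
\le c\big(t_kt_m^{-1-\alpha}+t_k^\mu t_m^{-2\alpha}+t_k^\mu t_m^{-\alpha}\big)
\le c\big(t_kt_m^{-1-\alpha}+t_k^\kappa t_m^{-\alpha}\big).
\]
In each of the two sums, the terms with $j>m-k$ contribute at most
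$ct_m^{-\alpha}\tau\sum_{i\le2k}t_i^{\kappa-1}\le ct_k^\kappa t_m^{-\alpha}$. For $j\le m-k$, Lemma
\ref{lem:kernel} gives
$\|R^n_{n-j}-R^m_{m-j}\|\le c\tau(t_kt_{m-j}^{-2-\alpha}+t_k^\mu t_{m-j}^{-1-2\alpha})$. Since
$t_{m-j}^\kappa\le T^\kappa$,
\begin{align*}
\|R^n_{n-j}\psi^{n,j}-R^m_{m-j}\psi^{m,j}\|
&\le\|R^n_{n-j}\|\,\|\psi^{n,j}-\psi^{m,j}\|+\|R^n_{n-j}-R^m_{m-j}\|\,\|\psi^{m,j}\|\\
&\le c\tau\big(t_k^\mu t_{m-j}^{-1-\alpha}+t_kt_{m-j}^{\kappa-2}\big)t_j^{-\alpha}.
\end{align*}
By \eqref{S1} with $\sigma=\alpha$ and $\sigma=1-\kappa$, these terms add up to at most
$ct_k^\kappa t_m^{-\alpha}$.
\end{proof}

The next lemma derives stability of the spatial discretization from its accuracy. Let
$G_h^1,\dots,G_h^N$ be bounded linear operators on $X$ with
\begin{equation}\label{A3}
\max_n\|G_h^n-G^n\|\le\eps\le c_0\tau^\alpha .
\end{equation}

\begin{lemma}\label{lem:stab}
There is $c_0>0$, depending only on $\alpha$, $\phi$ and $M$, such that under \eqref{A3} the system
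\[
\It V^i+G_h^iV^i=\rho^i,\qquad i=1,\dots,N,
\]
has a unique solution, which depends continuously on $\rho$. If $b\ge0$ and
$\|\rho^j\|\le j^{-1}+bt_j^{-\alpha}$ for all $j\le n$, then
\[
\tau^\alpha\|V^n\|+\ell_n^{-1}\|\It V^n\|
\le c\big(n^{-1}+(b+\tau^\mu\ell_n')t_n^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
We now freeze the operator at the time of the source, and put
$V^i=\sum_{j\le i}R^j_{i-j}\psi^j$. This is a bijective change of unknowns, since $R_0^j$ is
invertible. We have $\It V^i=\sum_{j\le i}K^j_{i-j}\psi^j$, and $K^j_p+G^jR^j_p$ equals $I$ for $p=0$
and $0$ for $p>0$. The system therefore reads
\begin{equation}\label{eq:psi}
\psi^i+\sum_{j\le i}(G_h^i-G^j)R^j_{i-j}\psi^j=\rho^i .
\end{equation}
By Lemma \ref{lem:kernel}, \eqref{A2} and \eqref{A3},
\[
\|(G_h^i-G^j)R^j_{i-j}\|\le c_1c_0(i-j+1)^{-1-\alpha}+c\tau t_{i-j}^{\kappa-1},
\]
where $c_1=c_1(\alpha,\phi,M)$ and the last term is absent for $j=i$. If $c_1c_0<1$, the triangular
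system \eqref{eq:psi} is boundedly invertible. For $\lambda,\Lambda\ge1$, put
\[
\omega_i=i^{-1}+(b+\Lambda\tau^\mu\ell_n')t_i^{-\alpha},\qquad
y=\max_{i\le n}e^{-\lambda t_i}\|\psi^i\|/\omega_i .
\]
Then \eqref{S2}--\eqref{S4} give $y\le1+(c_2c_0+c\lambda^{-\kappa}+c\Lambda^{-1})y$, with
$c_2=c_2(\alpha,\phi,M)$. We choose $c_0$ small and $\lambda,\Lambda$ large, so that $y\le2$. Thus
$\|\psi^j\|\le c\omega_j$ for $j\le n$. Finally,
$\tau^\alpha\|R^j_{n-j}\|\le c(n-j+1)^{-1-\alpha}$ and $\|K^j_{n-j}\|\le c(n-j+1)^{-1}$, so
\eqref{S2} completes the proof.
\end{proof}

For consistency we use the cell averages $\bar w^n=\tau^{-1}\int_{t_{n-1}}^{t_n}w\dd t$. For
$\sigma\ge0$ and $0<s<t\le T$, consider the bounds
\begin{align}
\|w(t)\|&\le t^{-\alpha},\label{R1}\\
\|w(t)-w(s)\|&\le(t-s+\sigma)s^{-1-\alpha}+(t-s+\sigma)^\kappa s^{-\alpha}.\label{R2}
\end{align}

\begin{lemma}\label{lem:cons}
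Let $w$ be strongly measurable and satisfy \eqref{R1}. For $t\in(t_{n-1},t_n]$, put
$\xi(t)=\It\bar w^n-I^\alpha w(t)$. Then $\|\xi(t)\|\le cn^{-\alpha}$. If \eqref{R2} also holds with
some $\sigma\le\tau$, then
\[
\|\xi(t)\|\le c\big(n^{-1}+\tau^\mu\ell_n't_n^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
For $n\le3$ both terms in $\xi(t)$ are bounded by $c$. Let $n\ge4$ and $k=\lfloor n/2\rfloor$. Then
$\xi(t)=\int_0^{t_n}e(s)w(s)\dd s$, where
\[
e(s)=\tau^{\alpha-1}a_{n-j}-\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\mathbf 1_{\{s<t\}},
\qquad s\in(t_{j-1},t_j].
\]
Stirling's formula gives $a_{p-1}=p^{\alpha-1}/\Gamma(\alpha)+O(p^{\alpha-2})$ and
$\sum_{i<p}a_i=p^\alpha/\Gamma(\alpha+1)+O(p^{\alpha-1})$. Consequently
\[
|e(s)|\le c\tau(t_n-s)^{\alpha-2}\quad(s\le t_{n-2}),\qquad
\int_{t_{n-2}}^{t_n}|e|\dd s\le c\tau^\alpha,\qquad
\Big|\int_{t_k}^{t_n}e\dd s\Big|\le c\tau t_n^{\alpha-1}.
\]
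By \eqref{R1}, the integral of $ew$ over $(0,t_k)$ is bounded by $c/n$, and the integral over
$(t_k,t_n)$ by $c\tau^\alpha t_n^{-\alpha}$. This proves the first claim. For the second, write
$w(s)=w(t_n)+(w(s)-w(t_n))$ on $(t_k,t_n)$. The first part contributes at most $c/n$. By \eqref{R2},
the second contributes at most
\[
c\tau^\alpha\big(\tau t_n^{-1-\alpha}+\tau^\kappa t_n^{-\alpha}\big)
+c\tau\int_{2\tau}^{t_n}r^{\alpha-2}\big(rt_n^{-1-\alpha}+r^\kappa t_n^{-\alpha}\big)\dd r
\le c\big(n^{-1}+\tau^\mu\ell_n't_n^{-\alpha}\big). \qedhere
\]
\end{proof}

The last lemma compares a discrete solution with an approximate solution of \eqref{eq:volt}.

\begin{lemma}\label{lem:compare}
Assume \eqref{A3}, and let $W_h$ solve
\begin{equation}\label{eq:Wh}
\It W_h^n+G_h^nW_h^n=G_h^nf(t_n)-u_0,\qquad n=1,\dots,N.
\end{equation}
Let $w$ be strongly measurable and satisfy \eqref{R1}--\eqref{R2}, with $\sigma\le\tau$ and with the
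right-hand sides multiplied by $c\N$. Put $\varrho=I^\alpha w+Gw-g$ and $V=W_h-\bar w$. Then
\[
\It V^n+G_h^nV^n=\rho^n-\bar\varrho^n,\qquad
\|\rho^n\|\le c\N\big(n^{-1}+(\tau^\mu\ell_n'+\eps)t_n^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Averaging the definition of $\varrho$ over $(t_{n-1},t_n]$ and subtracting it from \eqref{eq:Wh}, we
find
\[
\rho^n=(G_h^n-G^n)(f(t_n)-\bar w^n)
+\frac1\tau\int_{t_{n-1}}^{t_n}\big[g^n-g(t)+(G(t)-G^n)w(t)-\xi(t)\big]\dd t .
\]
The average of $\|w\|$ over this cell is at most $c\N t_n^{-\alpha}$. The bound now follows from
\eqref{A2}, \eqref{A3} and Lemma \ref{lem:cons}.
\end{proof}

\subsection{Regularity for a time-dependent operator}

\begin{theorem}\label{thm:reg}
Under conditions \eqref{A1}--\eqref{A2}, problem \eqref{eq:abs} has a unique solution $u$. For
$0<s<t\le T$, it satisfies, with $w=\Dal u$,
\[
\|u(t)\|+t^\alpha\|w(t)\|\le c\N,\qquad
\|w(t)-w(s)\|\le c\N\big((t-s)s^{-1-\alpha}+(t-s)^\kappa s^{-\alpha}\big).
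\]
If $u_0$ lies in the closure of the range of $G(0)$, then $u(t)\to u_0$ as $t\to0$.
\end{theorem}

\begin{proof}
\emph{Existence.} Solve \eqref{eq:disc} with a step $\sigma=T/N'$, and let $w_\sigma$ equal the $n$th
value of the solution on $((n-1)\sigma,n\sigma]$. By Lemma \ref{lem:dreg}, $w_\sigma$ satisfies
\eqref{R1}--\eqref{R2} up to the factor $c\N$. By \eqref{A2} and Lemma \ref{lem:cons} with step
$\sigma$, its residual satisfies
\begin{equation}\label{eq:res}
\|I^\alpha w_\sigma(t)+G(t)w_\sigma(t)-g(t)\|\le c\N\sigma^\alpha t^{-\alpha}.
\end{equation}
Now fix a step $\tau$, let $W$ solve \eqref{eq:disc}, and let $t\in(t_{n-1},t_n]$ with $n\ge2$. Apply
Lemmas \ref{lem:compare} and \ref{lem:stab} with $G_h^n=G^n$ and $w=w_\sigma$. By \eqref{eq:res}, the
contribution of $\bar\varrho$ vanishes as $\sigma\to0$. Comparing $w_\sigma(t)$ with its cell average
by \eqref{R2}, we get
\[
\limsup_{\sigma\to0}\|w_\sigma(t)-W^n\|
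\le c\N\big(\tau^{1-\alpha}t^{-1}+\tau^\kappa\ell_nt^{-\alpha}+\tau t^{-1-\alpha}\big).
\]
For fixed $t>0$, the right-hand side tends to zero with $\tau$. Hence $w_\sigma(t)$ is a Cauchy
sequence. Its limit $w(t)$ has the stated bounds, and it solves \eqref{eq:volt} by \eqref{eq:res} and
dominated convergence. The bound for $u=u_0+I^\alpha w$ follows.

\emph{Uniqueness.} Let $w$ satisfy \eqref{R1} and $I^\alpha w+Gw=0$. Averaging over a cell and using
the first part of Lemma \ref{lem:cons}, we obtain
$\|\It\bar w^n+G^n\bar w^n\|\le c\tau^\alpha t_n^{-\alpha}$. Lemmas \ref{lem:stab} and \ref{lem:cons}
then give $\|I^\alpha w(t)\|\le c\ell_nn^{-\alpha}$ on $(t_{n-1},t_n]$. Letting $\tau\to0$ shows that
$I^\alpha w=0$.

\emph{The initial value.} If $u_0=G(0)x$, then $g^n=G^n(f(t_n)-x)+O(t_n^\mu)$. Since
$\|Q^n_{n-1}G^n\|\le c$, formula \eqref{eq:rep} gives $W^n=O(1+t_n^{\kappa-\alpha})$ uniformly in
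$\tau$. The same bound holds for $w$, so $u(t)-u_0=O(t^\alpha+t^\kappa)$. The general case follows by
linearity and the bound $\|u(t)\|\le c\N$.
\end{proof}

\section{Fully discrete scheme and error estimates}\label{sec:error}

The BE convolution quadrature for the derivative is the inverse of $\It$:
\[
\bDal V^n=\tau^{-\alpha}\sum_{j=1}^nb_{n-j}V^j,\qquad \sum_{j\ge0}b_j\zeta^j=(1-\zeta)^\alpha .
\]
Given discrete elliptic solution operators $G_h^n$, we compute $U^n$ from
\begin{equation}\label{eq:scheme}
U^n=G_h^n\big(f(t_n)-\bDal(U-u_0)^n\big),\qquad n=1,\dots,N .
\end{equation}
For a Galerkin method on a fixed mesh, this is the scheme of \cite{JLZ19}. The following is our main
result.

\begin{theorem}\label{thm:error}
Assume \eqref{A1}--\eqref{A2}, and let $G_h^n$ be any bounded linear operators satisfying \eqref{A3}
with the constant $c_0$ of Lemma \ref{lem:stab}. Then \eqref{eq:scheme} is uniquely solvable. For
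$1\le n\le N$ and $t\in(t_{n-1},t_n]$,
\[
\|U^n-u(t)\|\le c\N\,\ell_n\big(\tau t_n^{-1}+(\tau^\mu\ell_n'+\eps)t_n^{-\alpha}\big).
\]
\end{theorem}

\begin{proof}
With $W_h=\bDal(U-u_0)$, the scheme is equivalent to \eqref{eq:Wh}. It is therefore uniquely solvable
by Lemma \ref{lem:stab}. By Theorem \ref{thm:reg}, Lemma \ref{lem:compare} applies to $w=\Dal u$ with
$\sigma=0$ and $\varrho=0$. For $V=W_h-\bar w$ we have
\[
U^n-u(t)=\It V^n+\big(\It\bar w^n-I^\alpha w(t)\big).
\]
The first term is bounded by Lemma \ref{lem:stab} with $b=\tau^\mu\ell_n'+\eps$, and the second by
Lemma \ref{lem:cons}.
\end{proof}

\begin{remark}
Some lower bound on $\tau$ is needed in this generality: for $G=0$ and $G_h^n=-\tau^\alpha I$ the
scheme is singular. The bound in \eqref{A3} costs no accuracy, because $\tau^\alpha\approx\eps$
already gives $\tau^\mu\ll\eps$.
\end{remark}

Since the operators $G_h^n$ are arbitrary, the theorem also shows how the solution depends on the
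domain and the coefficient.

\begin{corollary}\label{cor:dep}
Let $G$ and $\widetilde G$ satisfy \eqref{A1}--\eqref{A2}, and let
$\sup_t\|G(t)-\widetilde G(t)\|\le\eps$ with $\eps>0$. Then the solutions with the same data $u_0\in X$
and $f\in C^\mu$ satisfy
\[
\|u(t)-\widetilde u(t)\|\le c\,\eps t^{-\alpha}\log(2+t^\alpha/\eps)\,\big(\|u_0\|+\|f\|_\mu\big).
\]
\end{corollary}

\begin{proof}
If $\eps\ge c_0t^\alpha$, this follows from the boundedness of $u$ and $\widetilde u$. Otherwise choose
$N$ with $\eps\le c_0\tau^\alpha\le2\eps$ or, if no such $N$ exists, with
$\eps\le c_0\tau^\alpha\le 4\eps$. Let $U$ be computed with $G_h^n=\widetilde G(t_n)$. Theorem
\ref{thm:error} compares $U^n$ with both $u(t)$ and $\widetilde u(t)$, where $t\in(t_{n-1},t_n]$. It
remains to note that $\tau t_n^{-1}\le\tau^\alpha t^{-\alpha}$, $\tau^\mu\ell_n'\le c\tau^\alpha$ and
$\ell_n\le c\log(2+t^\alpha/\eps)$.
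\end{proof}

If the discretization is itself regular in time, the step restriction disappears.

\begin{corollary}\label{cor:uncond}
Let $G$ and $G_h$ satisfy \eqref{A1}--\eqref{A2}, let $\sup_t\|G(t)-G_h(t)\|\le\eps$ with $\eps>0$, and
take $G_h^n=G_h(t_n)$. Then for every $\tau$,
\[
\|U^n-u(t_n)\|\le c\Big(\ell_n\big(\tau t_n^{-1}+\tau^\mu\ell_n't_n^{-\alpha}\big)
+\eps t_n^{-\alpha}\log(2+t_n^\alpha/\eps)\Big)\big(\|u_0\|+\|f\|_\mu\big).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:error} to the family $G_h$, with no spatial error, and then Corollary
\ref{cor:dep}.
\end{proof}

\section{Finite element methods on moving geometries}\label{sec:fem}

We return to \eqref{eq:pde}. For $v\in L^2(\R^d)$, let $G(t)v\in H_0^1(\Omega(t))$ be the solution of
\[
(a(\cdot,t)\nabla G(t)v,\nabla\chi)=(v,\chi)\qquad\forall\chi\in H_0^1(\Omega(t)),
\]
extended by zero. Then \eqref{eq:abs} is the weak form of \eqref{eq:pde}. On $L^2(\R^d)$ the operator
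$G(t)$ is self-adjoint and nonnegative, so \eqref{A1} holds. We verify \eqref{A2} in two settings.
Related estimates for Lipschitz domains are given in \cite{SS}.

\subsection{Domains and coefficients carried by a flow}

Here neither the domain nor the coefficient needs any regularity in space.

\begin{lemma}\label{lem:flow}
Let $\Omega_0$ be any bounded open set, and let $\Omega(t)=\Phi_t(\Omega_0)$, where the $\Phi_t$ are
uniformly bi-Lipschitz homeomorphisms of $\R^d$. Suppose that
\[
\|\Phi_t-\Phi_s\|_{W^{1,\infty}(\R^d)}
+\|a(\Phi_t(\cdot),t)-a(\Phi_s(\cdot),s)\|_{L^\infty(\Omega_0)}\le c|t-s|^\mu .
\]
Then \eqref{A2} holds in $X=L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $V=H_0^1(\Omega_0)$, and define $P_t:V\to L^2(\R^d)$ by $P_tv=v\circ\Phi_t^{-1}$. The range of
$P_t$ is $H_0^1(\Omega(t))$. A change of variables gives $G(t)=P_t\hat A(t)^{-1}P_t^*$, where
$\hat A(t):V\to V'$ is the elliptic operator with coefficient
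\[
|\det D\Phi_t|\,(D\Phi_t)^{-1}a(\Phi_t(\cdot),t)(D\Phi_t)^{-\top}.
\]
This coefficient is uniformly elliptic and belongs to $C^\mu([0,T];L^\infty(\Omega_0))$. Hence
$\hat A(t)^{-1}:V'\to V$ is of class $C^\mu$. It remains to show the same for $P_t$, and it suffices to
consider small $|t-s|$. The map $\Psi=\Phi_s\circ\Phi_t^{-1}$ satisfies
$\|\Psi-\mathrm{id}\|_{W^{1,\infty}}\le c|t-s|^\mu$. Thus the maps
$\mathrm{id}+\vartheta(\Psi-\mathrm{id})$, $0\le\vartheta\le1$, are uniformly bi-Lipschitz.
Integrating the derivative of $P_sv$ along them gives
\[
\|P_tv-P_sv\|_{L^2}=\|(P_sv)\circ\Psi-P_sv\|_{L^2}
\le c\|\Psi-\mathrm{id}\|_{L^\infty}\|\nabla P_sv\|_{L^2}\le c|t-s|^\mu\|v\|_V. \qedhere
\]
\end{proof}

\subsection{Domains with changing topology}

Let $d_t(x)=\operatorname{dist}(x,\R^d\setminus\Omega(t))$.

\begin{lemma}\label{lem:ball}
Let $a$ be the identity matrix. Suppose that each $\R^d\setminus\Omega(t)$ is a union of closed balls
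of a fixed radius $r>0$. Then in $X=L^p(\R^d)$, for every $1\le p\le\infty$, condition \eqref{A1} holds
and
\[
\|G(t)-G(s)\|\le c\|d_t-d_s\|_{L^\infty}.
\]
\end{lemma}

\begin{proof}
For $\re z>0$, the Dirichlet resolvent $(z-\Delta)^{-1}$ of $\Omega(t)$, extended by zero, has norm at
most $1/\re z$ on $L^p$, since the heat semigroup is contractive. The identity
$(I+zG(t))^{-1}=I-z(z-\Delta)^{-1}$ then gives \eqref{A1} for any $\phi\in(\alpha\pi/2,\pi/2)$.

Let $x\in\Omega(t)$. A nearest point of the complement lies in a closed ball $\bar B_r(y)$ contained in
the complement. On $\Omega(t)$, the function $\psi=r^{-d}-|\cdot-y|^{-d}$ is nonnegative and satisfies
$-\Delta\psi\ge c>0$. Moreover $\psi(x)\le cd_t(x)$. By comparison,
\[
|G(t)v|\le c\,d_t\|v\|_{L^\infty}.
\]
Together with interior regularity, this shows that $G(t)v$ is continuous on $\R^d$. The difference
$G(t)v-G(s)v$ is harmonic in $\Omega(t)\cap\Omega(s)$. Outside this set one of $d_t,d_s$ vanishes, so
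the difference is bounded there by $c\|d_t-d_s\|_{L^\infty}\|v\|_{L^\infty}$. The maximum principle
proves the estimate for $p=\infty$. The other cases follow by duality and interpolation.
\end{proof}

For example, let $\Omega(t)$ be a bounded convex domain with finitely many closed balls removed, whose
centers move along Lipschitz paths. The balls may collide with each other and with the outer boundary,
so that $\Omega(t)$ forms cusps and splits into components. Still $d_t$ is Lipschitz in $t$, and
\eqref{A2} holds with $\mu=1$.

\subsection{Error estimates}

For a finite-dimensional space $S_n\subset H_0^1(\Omega(t_n))$, let $G_h^n$ be the Galerkin solution
operator. Then \eqref{eq:scheme} asks for $U^n\in S_n$ with
\[
(\bDal(U-u_0)^n,\chi)+(a(\cdot,t_n)\nabla U^n,\nabla\chi)=(f(t_n),\chi)\qquad\forall\chi\in S_n .
\]
The operator $G^n-G_h^n$ is self-adjoint, and Galerkin orthogonality gives
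\begin{equation}\label{eq:AN}
0\le((G^n-G_h^n)v,v)\le c\inf_{\chi\in S_n}\|\nabla(G^nv-\chi)\|_{L^2}^2 .
\end{equation}
We consider three methods with piecewise linear elements on shape regular meshes of maximal diameter
$h$, for $d\le3$. In each case the motion is Lipschitz in time, that is, $\mu=1$.
\begin{itemize}
\item[(a)] \emph{Remeshing.} The sets $\Omega(t)$ are convex polytopes as in Lemma \ref{lem:flow}, and
$a$ is uniformly Lipschitz in $x$. The space $S_n$ is built on any triangulation of $\Omega(t_n)$. The
triangulations need not be quasi-uniform or related to each other.
\item[(b)] \emph{A moving interface.} The domain $\Omega\subset\R^2$ is a fixed convex polygon. The
coefficient $a$ takes two positive constant values, inside and outside the curve $\Phi_t(\Gamma_0)$.
Here $\Gamma_0\subset\Omega$ is a smooth closed curve, and $\Phi_t$ is a smooth family of
diffeomorphisms equal to the identity outside $\Omega$. The operator $G_h^n$ is given by the unfitted
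Nitsche method of \cite{HH}, on a fixed mesh that resolves the interface as required there.
\item[(c)] \emph{Changes of topology.} The problem is as in Lemma \ref{lem:ball}, with
$\|d_t-d_s\|_{L^\infty}\le c|t-s|$. On a fixed triangulation of $\R^d$, the space $S_n$ consists of the
continuous piecewise linear functions that vanish on all elements not contained in $\Omega(t_n)$.
\end{itemize}

\begin{theorem}\label{thm:fem}
Let $u_0\in L^2(\R^d)$, and let $f:[0,T]\to L^2(\R^d)$ be Lipschitz continuous. Put $q=2$ in cases
{\rm(a)} and {\rm(b)}, and $q=1$ in case {\rm(c)}. There is $c_*>0$ such that, if
$h^q\le c_*\tau^\alpha$,
\[
\|U^n-u(t_n)\|_{L^2}\le c\,\ell_n\big(\tau t_n^{-1}+(\tau\ell_n+h^q)t_n^{-\alpha}\big)
\big(\|u_0\|_{L^2}+\|f\|_1\big).
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:flow} and \ref{lem:ball} and Theorem \ref{thm:error}, it suffices to show that
$\|G^n-G_h^n\|\le ch^q$.

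In case (a), $\|G^nv\|_{H^2(\Omega(t_n))}\le c\|v\|_{L^2}$, where $c$ depends only on the diameter and
the bounds for $a$ \cite[Chapter 3]{Grisvard}. Now use \eqref{eq:AN} and interpolation.

In case (b), it is proved in \cite{HH} that the $L^2$ error is at most $ch^2$ times the piecewise $H^2$
norm of $G^nv$, whatever the position of the interface in the mesh. That norm is at most
$c\|v\|_{L^2}$ \cite{CZ}, uniformly over our compact family of smooth curves.

In case (c) we use a translation argument in the manner of \cite{Savare}. Let $\|v\|_{L^2}=1$,
$y=G^nv$ and $J(\chi)=\|\nabla\chi\|_{L^2}^2-2\re(v,\chi)$. Then $J(y)=-(G^nv,v)$, and
\[
J(\chi)-J(y)=\|\nabla(\chi-y)\|_{L^2}^2\qquad\forall\chi\in H_0^1(\Omega(t_n)).
\]
The set $\{d_{t_n}>3h\}$ satisfies the hypothesis of Lemma \ref{lem:ball}, and its distance function is
$(d_{t_n}-3h)_+$. By that lemma, the solution $y'$ on this set satisfies $J(y')-J(y)\le ch$. For
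$|z|\le h$, the translate $y'(\cdot+z)$ lies in $H_0^1(\Omega(t_n))$, and
$J(y'(\cdot+z))\le J(y')+ch$. Hence
\[
\|\nabla(y'(\cdot+z)-y)\|_{L^2}\le ch^{1/2},\qquad |z|\le h .
\]
Let $y''$ be the mollification of $y'$ with radius $h$. Averaging the last bound against the
mollifier, and against its gradient, which has mean zero, gives
\[
\|\nabla(y''-y)\|_{L^2}+h\|D^2y''\|_{L^2}\le ch^{1/2}.
\]
Since $y''=0$ where $d_{t_n}\le h$, its nodal interpolant $\chi$ belongs to $S_n$. It satisfies
$\|\nabla(y-\chi)\|_{L^2}^2\le ch$, and \eqref{eq:AN} completes the proof.
\end{proof}

\begin{remark}
Let $\Omega$ be any fixed bounded open set, let $a\in C^\mu([0,T];L^\infty(\Omega))$, and use a fixed
Galerkin space. The discrete elliptic operators are then of class $C^\mu$ as maps from this space to
its dual, uniformly in $h$. So $G_h$ satisfies \eqref{A1}--\eqref{A2}, and Corollary \ref{cor:uncond}
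applies with no step restriction. In the setting of \cite{JLZ19} this gives the rate $O(h^2+\tau)$
without quasi-uniformity and without a bound on $\nabla\partial_ta$. For $f=0$, our spatial and temporal
bounds each contain one more logarithm than those of \cite{JLZ19}.
\end{remark}

\begin{remark}
In the setting of Lemma \ref{lem:ball} one may take $X=L^\infty(\R^d)$. Theorem \ref{thm:error} then
converts any elliptic bound $\|(G^n-G_h^n)v\|_{L^\infty}\le\eps\|v\|_{L^\infty}$ into a maximum norm
error estimate for \eqref{eq:pde}. No discrete maximum principle or discrete resolvent estimate is
needed.
\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

In this section $T=1$, $f=0$ and $\|u_0\|=1$. All the families below are smooth, matrix-valued and
satisfy \eqref{A1} with fixed constants. Their solutions therefore exist by Theorem \ref{thm:reg}.

\begin{theorem}\label{thm:sharp}
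\begin{itemize}
\item[(i)] Let $\alpha<\mu\le1$. For every $\tau=1/N$ there are positive scalar functions $G$ and
$\widetilde G$, bounded in $C^\mu$ uniformly in $N$, that agree at all $t_n$ and satisfy
$|u(1)-\widetilde u(1)|\ge c\tau^\mu$. Also, the constants $G=1$ and $\widetilde G=1+\eps$, $\eps\le1$,
give $|u(1)-\widetilde u(1)|\ge c\eps$.
\item[(ii)] Let $\mu=\alpha$. There are $2\times2$ families, bounded in $C^\alpha$, for which
$\sup_{t\le1}\|u(t)\|$ is arbitrarily large.
\item[(iii)] Let $0<\mu<\alpha$. For all large $m$ and $\tau=2^{-m}$, there are Hermitian nonnegative
families $G$ and $\widetilde G$ on $\C^{m+1}$, bounded in $C^\mu$ uniformly in $m$, such that
\[
G(t_n)=\widetilde G(t_n)\ \text{ for all }n,\qquad
\sup_t\|G(t)-\widetilde G(t)\|\le c\tau^\mu,\qquad
\int_0^1\|u-\widetilde u\|\dd t\ge\frac16 .
\]
\end{itemize}
\end{theorem}

A method that uses only the values $G(t_n)$ produces the same output for $G$ and $\widetilde G$. By (i),
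no such method has an order higher than $\mu$. By (iii), none converges uniformly on bounded subsets of
$C^\mu$ when $\mu<\alpha$.

\begin{proof}
(i) Take $u_0=1$, $G=1$ and $\widetilde G(t)=1+\tau^\mu\sin^2(\pi t/\tau)$. In terms of Mittag-Leffler
functions, $u(t)=E_{\alpha,1}(-t^\alpha)$ and
\[
\widetilde u=u+k*\big((1-1/\widetilde G)\widetilde u\big),\qquad
k(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha).
\]
Both $u$ and $k$ are positive and decreasing. The Neumann series gives $\widetilde u\ge u\ge u(1)$, and
therefore
\[
\widetilde u(1)-u(1)\ge k(1)u(1)\int_0^1(1-1/\widetilde G)\dd t\ge c\tau^\mu .
\]
The same argument applies to $\widetilde G=1+\eps$.

For (ii) and (iii) we use rotating families $G(t)=e^{\ii t\Theta}G_*e^{-\ii t\Theta}$, where $\Theta$ is
real and diagonal. The solution exists for all $t>0$. Suppose that it is bounded. Then
$\int_0^t\Dal u\dd s=I^{1-\alpha}(u-u_0)(t)=O(t^{1-\alpha})$. So for $\re z>0$ the Laplace transform of
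$\Dal u$ exists as an improper integral and equals $z^\alpha\hat u(z)-z^{\alpha-1}u_0$. We transform the
equation $e^{-\ii t\Theta}u=-G_*e^{-\ii t\Theta}\Dal u$ at $\lambda>0$ and obtain
\begin{equation}\label{eq:lap}
q=G_*\big(\lambda(\lambda+\ii\Theta)^{\alpha-1}u_0-Dq\big),\qquad
q:=\lambda\int_0^\infty e^{-\lambda t}e^{-\ii t\Theta}u(t)\dd t,\qquad
D:=(\lambda+\ii\Theta)^\alpha .
\end{equation}

(ii) Take $\lambda=1$, $p=(1+\ii)^\alpha$ and
\[
\Theta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
H=\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
G_*=I-bH,\qquad b=\frac{|1+p|^2}{2\ii\operatorname{Im}p}.
\]
Since $H^2=0$, we have $(I+zG_*)^{-1}=(1+z)^{-1}I+bz(1+z)^{-2}H$, so \eqref{A1} holds. Moreover
$G_*^{-1}=I+bH$, and
\[
\det(G_*^{-1}+D)=|1+p|^2-2\ii b\operatorname{Im}p=0 .
\]
Choose $u_0$ such that $(1+\ii\Theta)^{\alpha-1}u_0$ is not in the range of $G_*^{-1}+D$. Then
\eqref{eq:lap} has no solution, so $u$ is unbounded on $(0,\infty)$. The families $s^\alpha G(t/s)$,
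$0<s\le1$, satisfy \eqref{A1} with the same constants and are bounded in $C^\alpha$. Their solutions are
$u(t/s)$, which proves (ii).

(iii) Let $e_0,\dots,e_m$ be the standard basis of $\C^{m+1}$, and take $u_0=e_0$ and $\lambda=3$. With
$\eta=\frac18\sqrt{\cos(\alpha\pi/2)}$, put
\[
\gamma_j=\frac\eta{j+1}\quad(j\ge0),\qquad \beta_0=1,\qquad
\beta_j=\frac{j+1}\eta\,2^{-j\alpha/2}\quad(j\ge1).
\]
Define $B:\C^m\to\C^{m+1}$ by
\[
(Bx)_j=\beta_j\Big(\frac{x_j}{\gamma_j}-\frac{x_{j-1}}{\gamma_{j-1}}\Big),\qquad 0\le j\le m,
\]
where $x=(x_0,\dots,x_{m-1})$ and the terms with $x_{-1}$ and $x_m$ are omitted. Let $G_*=BB^*$. For $G$
we take $\Theta=\operatorname{diag}(\omega_j)$ with $\omega_0=0$ and $\omega_j=2\pi2^j$ for $j\ge1$. For
$\widetilde G$ we replace $\omega_m$ by $0$.

The matrix $G_*$ is tridiagonal, and the entries of its $j$th row are bounded by
$c(j+1)^42^{-j\alpha}$. Since $\mu<\alpha$, both families satisfy
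\[
\|G(t)-G(s)\|\le c\sup_j\,(j+1)^42^{-j\alpha}\min(1,2^j|t-s|)\le c|t-s|^\mu .
\]
They agree on the grid because $e^{\ii\omega_mt_n}=1$. They differ only in two entries, which have size
at most $c(m+1)^42^{-m\alpha}\le c\tau^\mu$.

Both solutions are bounded by $1$. To see this, consider \eqref{eq:scheme} with $G_h^n=G^n$ and any step
size. Since $b_j<0$ for $j\ge1$ and $\sum_{j\ge1}|b_j|=1$, it reads
$U^n=(\tau^\alpha+G^n)^{-1}G^nY^n$, where $Y^n$ is a convex combination of $u_0,U^1,\dots,U^{n-1}$.
Thus $\|U^n\|\le1$, and Theorem \ref{thm:error} transfers this bound to the limit on every finite time
interval.

Hence \eqref{eq:lap} applies. It says that $q=Bx$ with $x=B^*D(e_0-q)$, that is,
\begin{equation}\label{eq:var}
(x,y)+(D(q-e_0),By)=0\qquad\forall y\in\C^m .
\end{equation}
Write $D=\operatorname{diag}(D_j)$. Then $D_0=3^\alpha$ and $\re D_j>0$ for all $j$.

For the family $G$, take $y=x$ in \eqref{eq:var}. The real part gives
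\[
\sum_{j\ge1}\re D_j\,|q_j|^2\le3^\alpha(|q_0|-|q_0|^2)\le1 .
\]
The definition of $B$ implies $\sum_{j=0}^mq_j/\beta_j=0$. Also
$\re D_j\ge2^{j\alpha}\cos(\alpha\pi/2)$ for $1\le j\le m$. By the Cauchy--Schwarz inequality,
\[
|q_0|^2\le\sum_{j=1}^m\frac1{\beta_j^2\re D_j}
\le\frac{\eta^2}{\cos(\alpha\pi/2)}\sum_{j\ge1}\frac1{(j+1)^2}\le\frac1{64}.
\]

For the family $\widetilde G$ we have $D_m=3^\alpha$. Denote the solution of \eqref{eq:var} by
$\widetilde x$, and let $\widetilde q=B\widetilde x$. The vector $x^*=(\gamma_0,\dots,\gamma_{m-1})$
satisfies $Bx^*=e_0-\beta_me_m$ and $\|x^*\|^2\le2\eta^2$. Take $y=\widetilde x-x^*$ and put $p=By$.
Then \eqref{eq:var} gives
\[
\|y\|^2+3^\alpha|p_0|^2+3^\alpha|p_m|^2\le\|x^*\|\,\|y\|+3^\alpha\beta_m|p_m| .
\]
Therefore $|\widetilde q_0-1|=|p_0|\le\eta+\beta_m$, and this is at most $1/4$ for large $m$.

We conclude that $|q_0-\widetilde q_0|\ge5/8$. Since $\omega_0=0$ and both solutions are bounded by $1$,
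\[
\frac58\le3\int_0^\infty e^{-3t}\|u-\widetilde u\|\dd t
\le3\int_0^1\|u-\widetilde u\|\dd t+2e^{-3}.
\]
As $2e^{-3}<1/8$, this proves (iii).
\end{proof}

\begin{remark}
The computation in part (ii) remains valid for $\alpha=1$. For equations of first order in time,
Lipschitz continuity of $G$ together with \eqref{A1} thus does not even bound the solution. In this
respect Theorem \ref{thm:error} is special to subdiffusion. We have not determined the optimal powers of
the logarithms, nor the behavior of self-adjoint families at the endpoint $\mu=\alpha$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} P. Acquistapace and B. Terreni, A unified approach to abstract linear nonautonomous
parabolic equations, \emph{Rend. Sem. Mat. Univ. Padova} 78 (1987), 47--107.

\bibitem{APT} G. Ascione, P. Patie and B. Toaldo, Non-local heat equations with moving boundary,
arXiv:2203.09850.

\bibitem{BSTW} J. H. Bramble, A. H. Schatz, V. Thom\'ee and L. B. Wahlbin, Some convergence estimates
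for semidiscrete Galerkin type approximations for parabolic equations, \emph{SIAM J. Numer. Anal.} 14
(1977), 218--241.

\bibitem{CZ} Z. Chen and J. Zou, Finite element methods and their convergence for elliptic and
parabolic interface problems, \emph{Numer. Math.} 79 (1998), 175--202.

\bibitem{Dupont} T. Dupont, Mesh modification for evolution equations, \emph{Math. Comp.} 39 (1982),
85--107.

\bibitem{EJ} K. Eriksson and C. Johnson, Adaptive finite element methods for parabolic problems I: a
linear model problem, \emph{SIAM J. Numer. Anal.} 28 (1991), 43--77.

\bibitem{Grisvard} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HH} A. Hansbo and P. Hansbo, An unfitted finite element method, based on Nitsche's method, for
elliptic interface problems, \emph{Comput. Methods Appl. Mech. Engrg.} 191 (2002), 5537--5552.

\bibitem{JLZ13} B. Jin, R. Lazarov and Z. Zhou, Error estimates for a semidiscrete finite element
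method for fractional order parabolic equations, \emph{SIAM J. Numer. Anal.} 51 (2013), 445--466.

\bibitem{JLZ16} B. Jin, R. Lazarov and Z. Zhou, Two fully discrete schemes for fractional diffusion and
diffusion-wave equations with nonsmooth data, \emph{SIAM J. Sci. Comput.} 38 (2016), A146--A170.

\bibitem{JLZ19} B. Jin, B. Li and Z. Zhou, Subdiffusion with a time-dependent coefficient: analysis and
numerical solution, \emph{Math. Comp.} 88 (2019), 2157--2186; arXiv:1809.07583.

\bibitem{JLZ20} B. Jin, B. Li and Z. Zhou, Subdiffusion with time-dependent coefficients: improved
regularity and second-order time stepping, \emph{Numer. Math.} 145 (2020), 883--913.

\bibitem{Karaa} S. Karaa, Semidiscrete finite element analysis of time fractional parabolic problems: a
unified approach, \emph{SIAM J. Numer. Anal.} 56 (2018), 1673--1692.

\bibitem{KT} T. Kato and H. Tanabe, On the abstract evolution equation, \emph{Osaka Math. J.} 14
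(1962), 107--133.

\bibitem{LT} R. Labbas and B. Terreni, Somme d'op\'erateurs lin\'eaires de type parabolique, I,
\emph{Boll. Un. Mat. Ital. B} (7) 1 (1987), 545--569.

\bibitem{Lubich} C. Lubich, Convolution quadrature and discretized operational calculus. I,
\emph{Numer. Math.} 52 (1988), 129--145.

\bibitem{MP} S. Monniaux and J. Pr\"uss, A theorem of the Dore--Venni type for noncommuting operators,
\emph{Trans. Amer. Math. Soc.} 349 (1997), 4787--4814.

\bibitem{Mustapha} K. Mustapha, FEM for time-fractional diffusion equations, novel optimal error
analyses, \emph{Math. Comp.} 87 (2018), 2259--2272.

\bibitem{Nakajima} Y. Nakajima, Time-fractional nonlinear evolution equations with time-dependent
constraints, arXiv:2601.12352.

\bibitem{Sammon} P. Sammon, Convergence estimates for semidiscrete parabolic equation approximations,
\emph{SIAM J. Numer. Anal.} 19 (1982), 68--92.

\bibitem{Savare} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains,
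\emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{SS} G. Savar\'e and G. Schimperna, Domain perturbations and estimates for the solutions of
second order elliptic equations, \emph{J. Math. Pures Appl.} 81 (2002), 1071--1112.

\end{thebibliography}

\end{document}
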